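\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\D}{\Diamond}
\newcommand{\B}{\Box}
\newcommand{\bd}{\blacklozenge}
\newcommand{\bb}{\blacksquare}
\newcommand{\sub}{\subseteq}
\newcommand{\ve}{\varnothing}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\NExt}{\mathsf{NExt}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\dg}{\mathsf{deg}}
\newcommand{\df}{\mathsf{df}}
\newcommand{\Kt}{\mathsf{K}_t}
\newcommand{\KFt}{\mathsf{K4}_t}
\newcommand{\SFt}{\mathsf{S4}_t}
\newcommand{\SVt}{\mathsf{S5}_t}
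\newcommand{\gf}{\mathbb{F}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\Ch}{\mathfrak{Ch}}
\newcommand{\Cl}{\mathfrak{Cl}}
\newcommand{\Ex}{\mathcal{E}}

\title{A Short Proof of Blok's Dichotomy for Tense Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen proved that in the lattices $\NExt(\Kt)$, $\NExt(\KFt)$ and $\NExt(\SFt)$ of tense logics, the iterated splittings have degree of Kripke-incompleteness $1$ and the remaining logics have degree $2^{\aleph_0}$, and likewise for the degree of the finite model property. We give a short proof that treats the three lattices together. For each logic it uses one Kripke frame, made of a finite frame and some paths joined to a common point. The continuum of logics comes from varying the periods allowed for the admissible sets of this frame.
\end{abstract}

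\section{Introduction}

Different logics can have the same Kripke frames. Thomason \cite{Thomason} discovered this for tense logics, and Fine \cite{Fine}, who found an example above $\mathsf{S4}$, proposed to count how many logics share a given class of frames. For a logic $L$ in the lattice $\NExt(L_0)$ of normal extensions of $L_0$, the \emph{degree of Kripke-incompleteness} is
\[
\dg(L)=|\{L'\in\NExt(L_0):\Fr(L')=\Fr(L)\}|,
\]
where $\Fr(L)$ is the class of Kripke frames for $L$. Logics of degree $1$ are called \emph{strictly Kripke-complete}. Using the class $\Fin(L)$ of finite frames in place of $\Fr(L)$ gives the \emph{degree of the finite model property} $\df(L)$ of \cite{BBM}.

Blok \cite{Blok} showed that $1$ and $2^{\aleph_0}$ are the only degrees of Kripke-incompleteness in $\NExt(\mathsf{K})$; see also \cite[Section~10.5]{CZ}. Chen \cite{Chen} obtained the same dichotomy for the tense logics above $\Kt$, $\KFt$ and $\SFt$. In each of these three lattices, $\dg(L)=\df(L)=1$ if $L$ is an iterated splitting, and $\dg(L)=\df(L)=2^{\aleph_0}$ otherwise. In the first two, the iterated splittings are also the union-splittings. For more on lattices of tense logics, see \cite{Kracht,ChenThesis}.

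Chen's proof, the only earlier one we know of, uses Kracht's reflective unfolding and his classification of splittings \cite{Kracht}, together with two different families of general frames. The case of $\SFt$ is the hard one, because no point can be singled out there by a variable-free formula. It is handled by a decorated Rieger--Nishimura ladder. Width and Grzegorczyk axioms exclude infinite Kripke frames, a case analysis determines the finite ones, and a system of formulas naming the points of the ladder separates the logics.

We prove the whole theorem with one construction. A finite countermodel is stretched by taking its product with a zigzag, and is then joined to a new point, the hub. We also join to the hub an infinite path and finite paths with $1,2,\dots,k$ points. The admissible sets are those that are eventually periodic on the infinite path, with a period divisible by no prime in a chosen set $I$. A formula saying that the path can be coloured cyclically with $m$ colours does two jobs: it recovers $I$ from the logic, and it shows that all points in Kripke frames of the logic have fewer than $k$ neighbours. On the other hand, the finite paths force a point with $k$ neighbours in every finite connected frame of the logic with more than two points. So only frames with at most two points remain. The classification of splittings is not needed, since the part that excludes further splittings follows from the construction.

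Several ideas are borrowed. The plan of intersecting $L$ with logics of general frames that contain a countermodel to $L$ is Blok's, and we follow its adaptation to tense logic in \cite{Chen}. Our product serves the same purpose as Kracht's unfolding. Defeating Kripke frames by a periodic valuation on a definable sequence goes back to \cite{Thomason}. Related graphs are familiar from the study of $\mathsf{KTB}$: Miyazaki obtained continua of logics from wheels of prime size \cite{MiyazakiA} and constructed incomplete logics of bounded diameter \cite{MiyazakiB}, and graphs with very few quotients are the main tool of Koussas, Kowalski, Miyazaki and Stevens \cite{KKMS}.

Section~\ref{sec:prelim} fixes notation and lists the results we quote. Section~\ref{sec:fan} contains the construction, Section~\ref{sec:main} derives the theorem, and Section~\ref{sec:concl} comments on the scope of the method.

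\section{Preliminaries}\label{sec:prelim}

We assume the basics of modal logic \cite{BRV,CZ}. A \emph{tense logic} is a normal bimodal logic, with future modalities $\B,\D$ and past modalities $\bb,\bd$, that contains $p\to\B\bd p$ and $p\to\bb\D p$. The least one is $\Kt$, and
\[
\KFt=\Kt\oplus(\B p\to\B\B p),\quad \SFt=\KFt\oplus(\B p\to p),\quad \SVt=\SFt\oplus(\D p\to\B\D p).
\]
We write $md(\phi)$ for the modal depth of $\phi$, and put $\Delta\phi=\phi\vee\D\phi\vee\bd\phi$ and $\nabla\phi=\neg\Delta\neg\phi$.

A \emph{frame} is a nonempty set $X$ with a binary relation $R$. The future modalities are interpreted by $R$ and the past ones by its converse $\breve R$. A \emph{general frame} $\gf=(X,R,A)$ has in addition a Boolean algebra $A$ of \emph{admissible} subsets of $X$, closed under $R[\cdot]$ and $\breve R[\cdot]$, in which valuations take their values. Its logic is $\Log(\gf)$. We denote by $\bullet$ the irreflexive point, by $\Ch_n$ the reflexive $n$-element chain, and by $\Cl_n$ the $n$-element frame with the total relation.

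\begin{definition}
For a frame $(X,R)$, let $R_\sharp$ be the reflexive symmetric closure of $R$. Graph-theoretic terms such as neighbour, distance, diameter and component refer to $R_\sharp$. A (general) frame is \emph{rooted} if it is connected. A \emph{t-morphism} from $(X,R)$ to $(Y,S)$ is a map $f:X\to Y$ such that $f[R[x]]=S[f(x)]$ and $f[\breve R[x]]=\breve S[f(x)]$ for all $x\in X$.
\end{definition}

Thus $R_\sharp^n[x]$ is the ball of radius $n$ about $x$, and $\Delta^n\phi$ holds at $x$ iff $\phi$ holds somewhere in this ball. The truth of $\phi$ at $x$ depends only on the submodel on $R_\sharp^{md(\phi)}[x]$. Pulling a valuation back along a t-morphism $f$ preserves truth, and
\begin{equation}\label{eq:balls}
f[R_\sharp^n[x]]=S_\sharp^n[f(x)]\qquad\text{for all $x$ and $n$.}
\end{equation}
A frame validates a formula iff all its components do. So to compare the (finite) frames of two logics it suffices to compare the rooted ones.

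The next two lemmas are standard, and versions of both are used in \cite{Chen}.

\begin{lemma}\label{lem:meet}
A rooted (general) frame validates the intersection of two tense logics $L_1$ and $L_2$ iff it validates $L_1$ or $L_2$.
\end{lemma}
\begin{proof}
Suppose it refutes $\psi_1\in L_1$ and $\psi_2\in L_2$. After renaming variables, a single valuation refutes both, at points that are some finite distance $n$ apart. This valuation refutes $\psi_1\vee\nabla^n\psi_2\in L_1\cap L_2$. The converse is trivial.
\end{proof}

\begin{lemma}\label{lem:jankov}
Let $\gf=(X,R,A)$ have diameter at most $d\in\omega$, and let $\G=(Y,S)$ be a rooted frame for $\Log(\gf)$. Then $\G$ has diameter at most $d$. If $\G$ is finite, there is a t-morphism from $(X,R)$ to $\G$.
\end{lemma}
\begin{proof}
The formula $\Delta^{d+1}p\to\Delta^dp$ is valid in $\gf$, hence in $\G$. Interpreting $p$ by $\{y\}$ gives $S_\sharp^{d+1}[y]=S_\sharp^d[y]$, so this ball is $Y$. For finite $\G$ we use a Jankov formula. Let $\chi$ say that exactly one of the variables $p_y$ ($y\in Y$) holds, and that for each $y\in Y$,
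\[
\D p_y\leftrightarrow\bigvee_{zSy}p_z\qquad\text{and}\qquad\bd p_y\leftrightarrow\bigvee_{ySz}p_z .
\]
Then $\nabla^d\chi$ is satisfiable in $\G$, hence in $\gf$. So some valuation makes $\chi$ true throughout $X$. The map sending $x$ to the unique $y$ with $x\models p_y$ is a t-morphism.
\end{proof}

\begin{definition}
Logics $N,L\in\NExt(M)$ form a \emph{splitting pair} $\tup{N,L}$ in $\NExt(M)$ if each $L'\in\NExt(M)$ satisfies exactly one of $L'\sub N$ and $L'\supseteq L$. We then call $L$ a \emph{splitting} of $\NExt(M)$. A \emph{union-splitting} is the join of a possibly empty family of splittings. An \emph{iterated splitting} in $\NExt(L_0)$ is the last term of a sequence $L_0,\dots,L_n$, $n\geq0$, in which each $L_{i+1}$ is a splitting of $\NExt(L_i)$.
\end{definition}

We quote the following results. FMP stands for the finite model property.

\begin{fact}\label{fact}\leavevmode
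\begin{enumerate}[(1)]
\item Every tense logic is the logic of its rooted general frames.
\item $\Kt$, $\KFt$ and $\SFt$ have the FMP. Their frames are all frames, the transitive frames and the preorders, respectively.
\item Every extension of the logic of a finite frame has the FMP.
\item The proper extensions of $\SVt$ form a chain $M_0\supsetneq M_1\supsetneq\cdots$ with intersection $\SVt$, where $M_0$ is the inconsistent logic and $M_n=\Log(\Cl_n)$ for $n\geq1$.
\item $\tup{\Log(\Ch_2),\SVt}$ is a splitting pair in $\NExt(\SFt)$.
\end{enumerate}
\end{fact}

Items (1) and (2) come from canonical models and filtration \cite{BRV}. Item (3) holds because a finite algebra generates a locally finite variety \cite[Section~II.10]{BS}. Item (4) is Scroggs's theorem \cite{Scroggs}, as $\D$ and $\bd$ coincide in $\SVt$. Item (5) is part of \cite[Theorem~21]{Kracht}.

\section{Fan Extensions of Kripke Frames}\label{sec:fan}

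From now on $L_0$ is one of $\Kt$, $\KFt$ and $\SFt$. In this section we fix a finite rooted $L_0$-frame $(W,Q)$ with $Q\neq\ve$, and a formula $\phi$ refuted in it at a point $w$.

For $i,j\in\omega$, write $i\prec j$ if $i$ is odd and $|i-j|=1$. This is the zigzag $0\succ1\prec2\succ3\prec\cdots$. Both $\prec$ and its reflexive closure $\preceq$ are transitive.

\begin{definition}
Put $n=md(\phi)+1$ and $k=n|W|+3$. Take the disjoint union of the following frames:
\begin{itemize}
\item the \emph{body} $B=W\times\{1,\dots,n\}$, where $(x,i)$ sees $(y,j)$ iff $xQy$ and $i\preceq j$;
\item for $1\leq j\leq k$, the \emph{leg} $T_j=\{t^j_1,\dots,t^j_j\}$, where $t^j_a$ sees $t^j_b$ iff $a\prec b$;
\item the \emph{ray} $(\omega,\prec)$.
\end{itemize}
Add a point $h$, the \emph{hub}, which sees nothing and is seen exactly by the points of
\[
H=(W\times\{1\})\cup\{t^1_1,\dots,t^k_1\}\cup(\omega\setminus\{0\}).
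\]
Finally, if $L_0=\SFt$, take the reflexive closure. The result is the \emph{fan extension} $\F=(X,R)$, shown in Figure~\ref{fig:fan}.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,font=\small,
  pt/.style={circle,fill,inner sep=1.3pt},
  cp/.style={draw,rounded corners,inner sep=3pt}]
\node[pt,label=above:$h$] (h) at (0,3) {};
\node[cp] (B1) at (-4,0) {$W\times\{1\}$};
\node[cp] (B2) at (-5,1.2) {$W\times\{2\}$};
\node[cp] (B3) at (-6,0) {$W\times\{3\}$};
\node[pt,label=below:$T_1$] (a1) at (-2.3,0) {};
\node[pt,label=below:$T_2$] (b1) at (-1.4,0) {};
\node[pt] (b2) at (-0.7,0.7) {};
\node[pt,label=below:$T_3$] (c1) at (0,0) {};
\node[pt] (c2) at (0.45,0.7) {};
\node[pt] (c3) at (0.9,0) {};
\node at (1.5,0.2) {$\cdots$};
\node[pt,label=left:$0$] (r0) at (2.5,0.7) {};
\node[pt,label=below:$1$] (r1) at (3,0) {};
\node[pt,label=right:$2$] (r2) at (3.5,0.7) {};
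\node[pt,label=below:$3$] (r3) at (4,0) {};
\node[pt,label=right:$4$] (r4) at (4.5,0.7) {};
\node[pt,label=below:$5$] (r5) at (5,0) {};
\node[pt,label=right:$6$] (r6) at (5.5,0.7) {};
\node at (6.2,0.2) {$\cdots$};
\foreach \x/\y in {B1/B2,B3/B2,B1/h,a1/h,b1/h,b1/b2,c1/h,c1/c2,c3/c2,r1/r0,r1/r2,r3/r2,r3/r4,r5/r4,r5/r6,r2/h,r4/h,r6/h}
  \draw[->] (\x) -- (\y);
\end{tikzpicture}
\caption{The fan extension for $n=3$. Loops and the arrows from $1,3,5,\dots$ to $h$ are omitted.}
\label{fig:fan}
\end{figure}

\begin{lemma}\label{lem:fan}
The frame $\F$ validates $L_0$ and has finite diameter, and $|R_\sharp[x]|\leq k$ for all $x\neq h$. Moreover, $\phi$ is refuted in $\F$ by a valuation whose values are finite sets.
\end{lemma}
\begin{proof}
If $Q$ is transitive, so is the disjoint union, and adding $h$ preserves transitivity because $H$ is closed under predecessors. Hence $\F\models L_0$. Each layer $W\times\{i\}$ is a copy of $(W,Q)$, and consecutive layers are linked because $Q\neq\ve$. So the finite set $X\setminus\omega$ is connected. As the ray lies within distance $2$ of $h$, the diameter is finite. We have $|R_\sharp[x]|\leq|B|+1\leq k$ on the body, and $|R_\sharp[x]|\leq4\leq k$ on the legs and the ray.

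Since $\preceq$ is reflexive, the projection from the body to $(W,Q)$ is a t-morphism. So a valuation with values in $B$ refutes $\phi$ at $(w,n)$ in the body. It does so in $\F$ too, because the ball of radius $n-1=md(\phi)$ about $(w,n)$ in $\F$ is contained in $B$.
\end{proof}

Let $d$ be the diameter of $\F$, and let $P$ be the set of primes greater than $|X\setminus\omega|$. All of them are odd.

\begin{definition}
A \emph{period} of $U\sub X$ is an even integer $e>0$ such that $i\in U\Leftrightarrow i+e\in U$ for all sufficiently large $i\in\omega$. For $I\sub P$, let $A_I$ consist of the sets that have a period with no divisor in $I$, and put $\gf_I=(X,R,A_I)$.
\end{definition}

This is a general frame. Indeed, the product of periods of two sets is a period of each of their Boolean combinations. For $i\geq1$, membership of $i$ in $R[U]$ or $\breve R[U]$ depends only on the parity of $i$ and on which of $i-1,i,i+1,h$ belong to $U$, so these two sets inherit the periods of $U$. Finite sets are admissible, and thus Lemma~\ref{lem:fan} gives
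\begin{equation}\label{eq:refute}
\gf_I\models L_0\qquad\text{and}\qquad\gf_I\not\models\phi.
\end{equation}

For $m\in P$, take distinct variables $p_0,\dots,p_k$ and $q_a$ ($a\in\mathbb Z/m\mathbb Z$), and define
\begin{align*}
\eta&=\bigwedge_{i\leq k}\Delta\Big(p_i\wedge\bigwedge_{j<i}\neg p_j\Big),\\
\theta_m&=\eta\wedge\Delta q_0\wedge\nabla^d\bigwedge_a\Big(q_a\to\neg\eta\wedge\Delta q_{a+1}\wedge\bigwedge_{b\neq a}\neg q_b\Big).
\end{align*}
In any frame $(Y,S)$, the formula $\eta$ can hold at $y$ only if $|S_\sharp[y]|>k$, and in that case it is made true at $y$ by interpreting the $p_i$ as suitable singletons. In $\F$ it can therefore hold only at $h$.

\begin{lemma}\label{lem:theta}
Let $I\sub P$ and $m\in P$. Then $\theta_m$ is satisfiable in $\gf_I$ iff $m\notin I$.
\end{lemma}
\begin{proof}
Let $m\notin I$. Make $\eta$ true at $h$ using singletons, and put $V(q_a)=\{i\in\omega:i\equiv a\pmod m\}$. These sets have period $2m$, so they are admissible, and $\theta_m$ holds at $h$.

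Conversely, let $V$ be a valuation in $\gf_I$ under which $\theta_m$ holds at some point, necessarily $h$. The sets $V(q_a)$ are pairwise disjoint and omit $h$, and there is an infinite walk $x_0,x_1,\dots$ with $x_i\in V(q_{i\bmod m})$. Any $m$ consecutive terms of the walk are distinct. Since $m>|X\setminus\omega|$, the walk meets the ray, and since it avoids $h$, it lies entirely in the ray. It never turns back, as $m\geq3$, and it cannot decrease forever. Hence $x_i=x_0+i$ for all $i$. So a number $j\geq x_0$ is in $V(q_0)$ iff $j\equiv x_0\pmod m$. Every period of the admissible set $V(q_0)$ is thus a multiple of $m$, and so $m\notin I$.
\end{proof}

In a Kripke frame all sets are admissible, so the colouring forbidden by Lemma~\ref{lem:theta} becomes available as soon as there is a point that can play the role of the hub.

\begin{lemma}\label{lem:bounded}
Let $\ve\neq I\sub P$, and let $\G=(Y,S)$ be a frame for $\Log(\gf_I)$. Then $|S_\sharp[y]|\leq k$ for all $y\in Y$.
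\end{lemma}
\begin{proof}
Define
\[
\sigma_0=\neg\Delta\eta,\qquad\sigma_{i+1}=\neg\eta\wedge\Delta\sigma_i,\qquad\rho_{i+1}=\sigma_{i+1}\wedge\neg\sigma_i .
\]
In every model $\sigma_i$ implies $\neg\eta$, and hence $\sigma_{i+1}$. So the $\rho_i$ are pairwise incompatible and imply $\neg\eta$.

Consider a valuation $V$ in $\gf_I$ with $V(\eta)\neq\ve$, that is, $V(\eta)=\{h\}$. The sets $V(\sigma_i)$ are the same for all such $V$. Since $0$ is the only point of the ray not adjacent to $h$, we have $V(\sigma_i)\cap\omega=\{0,\dots,i\}$. On the finite set $X\setminus\omega$, the increasing sequence $V(\sigma_i)$ is eventually constant. So there is $c\geq1$, independent of $V$, such that $V(\rho_i)=\{i\}$ for all $i\geq c$. It follows that $\gf_I$, and hence $\G$, validates
\begin{equation}\label{eq:ray}
\eta\to\Delta\rho_i\wedge\nabla^d(\rho_i\to\Delta\rho_{i+1})\qquad(i\geq c).
\end{equation}

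Suppose $|S_\sharp[y]|>k$, and interpret $p_0,\dots,p_k$ in $\G$ so that $\eta$ holds at $y$. Pick $m\in I$, and let $q_a$ be true exactly where some $\rho_i$ with $i\geq c$ and $i\equiv a\pmod m$ is true. By \eqref{eq:ray} and the first paragraph, $\theta_m$ holds at $y$. But $\neg\theta_m\in\Log(\gf_I)$ by Lemma~\ref{lem:theta}, a contradiction.
\end{proof}

\begin{lemma}\label{lem:frames}
Let $\ve\neq I\sub P$, and let $\G=(Y,S)$ be a rooted frame for $\Log(\gf_I)$. Then $L_0=\SFt$, and $\G$ is isomorphic to $\Ch_1$ or $\Ch_2$.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:jankov} and~\ref{lem:bounded}, $|Y|\leq k^d$, and so there is a t-morphism $f:\F\to\G$.

Let $1\leq j\leq k$ and $j<|Y|$. Since $\G$ is connected, each of its balls of radius $j$ has at least $j+1$ points. The ball $R_\sharp^j[t^j_j]=T_j\cup\{h\}$ has exactly $j+1$ points, so by \eqref{eq:balls} the map $f$ is injective on it. Thus $f[T_j]$ is a connected set of $j$ points that omits $f(h)$. By \eqref{eq:balls} again, $S_\sharp[f[T_j]]=f[T_j]\cup\{f(h)\}$. Hence
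\begin{center}
$f[T_j]$ is a component of $Y\setminus\{f(h)\}$ of size $j$, and it contains a neighbour of $f(h)$.
\end{center}
Components of different sizes are disjoint. If $|Y|>k$, then $f(h)$ has $k$ neighbours other than itself, contrary to Lemma~\ref{lem:bounded}. If $3\leq|Y|\leq k$, then $Y\setminus\{f(h)\}$ has disjoint subsets of sizes $1$ and $|Y|-1$, which is impossible. Therefore $|Y|\leq2$.

If $L_0\neq\SFt$, then $1$ has a successor but no predecessor, $h$ has a predecessor but no successor, and $2$ has both. The same is true of $f(1)$, $f(h)$ and $f(2)$, which gives three distinct points in $Y$. So $L_0=\SFt$, and $\G$ is a connected preorder with at most two points. It is not $\Cl_2$, because $S[f(h)]=f[R[h]]=\{f(h)\}$.
\end{proof}

\section{Kripke-incompleteness in $\NExt(\Kt)$, $\NExt(\KFt)$ and $\NExt(\SFt)$}\label{sec:main}

All degrees are taken in $\NExt(L_0)$. Note that $1\leq\dg(L)\leq\df(L)\leq2^{\aleph_0}$. Put $\delta=\D\top\vee\bd\top$ and
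\[
\Ex=\begin{cases}
\{L_0,\ L_0\oplus\delta\}&\text{if }L_0\in\{\Kt,\KFt\},\\
\{L_0\}\cup\NExt(\SVt)&\text{if }L_0=\SFt.
\end{cases}
\]
We begin with the easy half of the theorem, where the argument is essentially that of \cite{Chen}.

\begin{lemma}\label{lem:one}
Every $L\in\Ex$ is an iterated splitting, has the FMP, and satisfies $\df(L)=1$. If $L_0\neq\SFt$, then $L_0\oplus\delta$ is a splitting of $\NExt(L_0)$.
\end{lemma}
\begin{proof}
Let $L'\in\NExt(L_0)$ have the same finite frames as $L$. If $L$ has the FMP, then $L'\sub L$. By Fact~\ref{fact}(2), this settles the case $L=L_0$.

Let $L_0\neq\SFt$ and $L=L_0\oplus\delta$. The only rooted general frame refuting $\delta$ is $\bullet$, so $\tup{\Log(\bullet),L}$ is a splitting pair by Fact~\ref{fact}(1). If $\psi\notin L$, then $\delta\to\psi\notin L_0$, so $\delta\to\psi$ fails in a finite rooted $L_0$-frame. That frame is not $\bullet$, so it validates $L$, and it refutes $\psi$. Thus $L$ has the FMP and $L'\sub L$. Since $\bullet\not\models L'$, also $L'\supseteq L$.

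Let $L_0=\SFt$ and $L\supseteq\SVt$. By Fact~\ref{fact}(4), all extensions of $\SVt$ have the FMP, and each $\tup{M_{n+1},M_n}$ is a splitting pair in $\NExt(\SVt)$. By Fact~\ref{fact}(5), $L$ is therefore an iterated splitting, and $\Ch_2\not\models L'$ yields $L'\supseteq\SVt$. So both $L$ and $L'$ have the FMP, and $L'=L$.
\end{proof}

\begin{theorem}\label{thm:continuum}
Let $L\in\NExt(L_0)\setminus\Ex$. There are $2^{\aleph_0}$ logics $L'$ with $L_0\sub L'\subsetneq L$ and $\Fr(L')=\Fr(L)$.
\end{theorem}
\begin{proof}
Some $\phi\in L$ is refuted in a finite rooted $L_0$-frame other than $\bullet$. Otherwise $L$ would have the same finite frames as $L_0$ or as $L_0\oplus\delta$, both of which are in $\Ex$, contrary to Lemma~\ref{lem:one}. Apply Section~\ref{sec:fan} to this frame and $\phi$, and put
\[
L_I=L\cap\Log(\gf_I)\qquad(\ve\neq I\sub P).
\]
By \eqref{eq:refute}, $L_0\sub L_I\subsetneq L$.

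If $L_0=\SFt$, then $L\not\supseteq\SVt$, so by Fact~\ref{fact}(5) the frame $\Ch_2$ and its t-morphic image $\Ch_1$ validate $L$. Hence, for each of the three choices of $L_0$, Lemma~\ref{lem:frames} shows that every rooted frame for $\Log(\gf_I)$ validates $L$. By Lemma~\ref{lem:meet}, $\Fr(L_I)=\Fr(L)$.

Suppose $L_I=L_J$. Then $\gf_I$ validates $L\cap\Log(\gf_J)$ but not $L$, so it validates $\Log(\gf_J)$ by Lemma~\ref{lem:meet}. Lemma~\ref{lem:theta} gives $J\sub I$, and by symmetry $I=J$. As $P$ is infinite, we have $2^{\aleph_0}$ logics.
\end{proof}

The same theorem shows that there are no further iterated splittings.

\begin{lemma}\label{lem:closed}
If $M\in\Ex$ and $\tup{N,L}$ is a splitting pair in $\NExt(M)$, then $L\in\Ex$.
\end{lemma}
\begin{proof}
We have $L\not\sub N$, so $L\neq M$. As $M$ has the FMP, some finite frame validates $M$ but not $L$. Its logic is contained in $N$, so $N$ has the FMP by Fact~\ref{fact}(3). Hence some frame $\G$ validates $N$ but not $L$.

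Suppose $L\notin\Ex$, and take $L'\subsetneq L$ as in Theorem~\ref{thm:continuum}. Since $\Fr(L')=\Fr(L)\sub\Fr(M)$, Lemma~\ref{lem:meet} gives $\Fr(L'\cap M)=\Fr(M)$. As $\dg(M)=1$, we get $M\sub L'$. The splitting pair now yields $L'\sub N$. So $\G$ validates $L'$ but not $L$, a contradiction.
\end{proof}

We can now assemble the characterization and dichotomy theorems of \cite{Chen}.

\begin{theorem}\label{thm:main}
Let $L_0\in\{\Kt,\KFt,\SFt\}$ and $L\in\NExt(L_0)$. The following are equivalent:
\begin{enumerate}[(1)]
\item $L\in\Ex$;
\item $L$ is an iterated splitting in $\NExt(L_0)$;
\item $\df(L)=1$;
\item $\dg(L)=1$;
\item $\df(L)\neq2^{\aleph_0}$;
\item $\dg(L)\neq2^{\aleph_0}$.
\end{enumerate}
For $L_0\in\{\Kt,\KFt\}$, they are also equivalent to $L$ being a union-splitting in $\NExt(L_0)$. In all cases, $\dg(L)=\df(L)\in\{1,2^{\aleph_0}\}$.
\end{theorem}
\begin{proof}
Both degrees are $1$ if $L\in\Ex$, by Lemma~\ref{lem:one}, and both are $2^{\aleph_0}$ if $L\notin\Ex$, by Theorem~\ref{thm:continuum}. This proves the last assertion and the equivalence of (1) with each of (3)--(6). Lemma~\ref{lem:one} shows that (1) implies (2), and the converse follows from Lemma~\ref{lem:closed} by induction. Finally, let $L_0\neq\SFt$. The two-element chain $\Ex$ contains all splittings of $\NExt(L_0)$ and is closed under joins. Its members are the empty join $L_0$ and the splitting $L_0\oplus\delta$. So $\Ex$ is the set of union-splittings.
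\end{proof}

\begin{remark}
As observed in \cite{Chen}, the clause on union-splittings fails for $\SFt$. This too can be seen directly. Suppose $\tup{N,M_n}$ is a splitting pair in $\NExt(\SFt)$ with $n\geq1$. Then $N$ contains $\SVt$ and $\Log(\Ch_2)$, since neither contains $M_n$. The formula $\B\D p\to\D\B p$ is valid in $\Ch_2$ but not in $\Cl_2$, so Fact~\ref{fact}(4) gives $N\supseteq M_1\supseteq M_n$, a contradiction. By Lemma~\ref{lem:closed}, every union-splitting is therefore one of $\SFt$, $\SVt$ and $M_0$.
\end{remark}

\section{Conclusions}\label{sec:concl}

We have derived the dichotomy for $\Kt$, $\KFt$ and $\SFt$, and the description of their strictly Kripke-complete extensions, from one construction. The three cases can be treated together because Lemmas~\ref{lem:theta} and~\ref{lem:bounded} and the counting argument in Lemma~\ref{lem:frames} involve only the undirected graph of the frame. The direction of the edges matters for preserving the countermodel and the axioms of $L_0$, and for frames with at most two points. It would be interesting to determine for which other base logics this suffices.

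The stretching step needs rooted frames of arbitrarily large diameter, as does the proof in \cite{Chen}. The method therefore does not address the question raised there about $\mathsf{S4.2}_t$ and $\mathsf{S4.3}_t$, nor the corresponding question for the unimodal logics $\mathsf{K4}$ and $\mathsf{S4}$ \cite[Problem~10.5]{CZ}.

\end{document}
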